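# The number of islands has a single peak, below the percolation threshold, on every transitive lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

The sites of a lattice are coloured black with probability $p$ and white otherwise. We prove that the mean number of black clusters (islands) per site has exactly one critical point, a nondegenerate maximum, and that on an infinite lattice it lies strictly below the percolation threshold. This holds on every unimodular transitive graph that is not complete, including all Cayley graphs and tori. The main step is a differential inequality for the island density. Under a mild local condition we deduce that the Euler number, islands minus lakes, has exactly one maximum and one minimum. This Island–Mainland curve was previously known from simulations on the square lattice. For that lattice we prove that the maximum lies between $0.165$ and $0.167$ and that the curve is analytic there.

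---

Colour each cell of a square grid black with probability $p$ and white with probability $q=1-p$, independently, and join cells of equal colour that share an edge or a corner. Khatun, Dutta and Tarafdar [1] simulated the numbers $N_B$ and $N_W$ of black and white clusters. They found that $N_B$ has one peak, and that the Euler number $N_B-N_W$ has one maximum, at $p\approx0.17$, and one minimum, at $p\approx0.83$. They identified the maximum with the break-up of the white sea. Dutta et al. [2] later showed that this break-up does not survive in the infinite system. They found numerically that the extrema do survive, near $0.2$ and $0.8$.

Existing rigorous results do not determine the shape of these curves. The Euler number is a polynomial when the two colours are connected by a matching pair of rules [3,4], which is not the case in [1]. The island density is known to be analytic in the subcritical phase [5] and continuously differentiable [6]. We know of no earlier proof that it has a single peak, even on the square lattice.

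By a *lattice* we mean a connected, locally finite, vertex-transitive graph $G$, finite or infinite, that is unimodular and not complete. Unimodularity is the mass transport rule $\sum_xF(o,x)=\sum_xF(x,o)$ for automorphism-invariant $F\ge0$. It holds for all Cayley graphs and for all finite or amenable transitive graphs [7]. We write $\Delta$ for the degree. Since $G$ is connected and not complete, every site has two non-adjacent neighbours.

For a set $A$, let $\partial A$ be the set of sites outside $A$ with a neighbour in $A$, and let $\bar A=A\cup\partial A$. Fix a site $o$. Let $\mathcal A$ be the collection of black clusters of $G-o$ that contain a neighbour of $o$, and let $K=|\mathcal A|$. Then $C=\{o\}\cup\bigcup\mathcal A$ is the island that $o$ would belong to if it were black. The island number and the Euler number per site are

$$\kappa(p)=p\,E\frac1{|C|},\qquad \chi(p)=\kappa(p)-\kappa(1-p). \tag{1}$$

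On a finite lattice these are exactly the means of $N_B$ and $N_B-N_W$ divided by the number of sites. On an infinite lattice, $p_c$ denotes the site percolation threshold.

**Theorem 1.** *On every lattice, $\kappa$ is continuously differentiable on $(0,1)$, and there is $p_*\in[1/\Delta,1)$ such that*

$$\kappa'>0\ \text{ on }(0,p_*),\qquad \kappa'<0\ \text{ on }(p_*,1),\qquad \kappa''(p_*)<0 .$$

*If the lattice is infinite, then $p_*<p_c$.*

**Proof.** *Step 1: the first derivative.* This step is the argument of [6], in the martingale form used in [8]. With $a=|A|$ and $b=|\partial A|$,

$$\kappa=\sum_{A\ni o}\frac{p^aq^b}{a},$$

where the sum runs over finite connected sets. The terms with $a\ge n$ total at most $1/n$, so $\kappa$ is continuous on $[0,1]$.

The derivative of a term is $p^aq^bZ/a$, where $Z=a/p-b/q$. Reveal the cluster of $o$ and its boundary one site at a time, adding $1/p$ for a black site and $-1/q$ for a white one. This gives a martingale whose increments have variance $1/(pq)$. If $a<2n$, it stops at $Z$ within $2n(\Delta+1)$ steps. The differentiated terms with $n\le a<2n$ therefore have total absolute value at most $n^{-1}\sqrt{2n(\Delta+1)/(pq)}$. Summing over dyadic $n$ shows that the differentiated series converges locally uniformly on $(0,1)$.

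Let $K_f$ count the finite members of $\mathcal A$, and let $\theta=P(|C|=\infty)$. Mass transport gives

$$\sum_{A\ni o}p^aq^b\,\frac ba=\sum_{A:\,o\in\partial A}p^aq^b=q\,EK_f .$$

Put $\hat K=K_f+\mathbf 1_{|C|=\infty}$. Since $P(\hat K=0)=q^\Delta$,

$$u:=\kappa'=1-\theta-EK_f=q^\Delta-S,\qquad S:=E(\hat K-1)^+ . \tag{2}$$

Here $S>0$, because one neighbour of $o$ can form a cluster by itself while a non-adjacent one is black. Also $u=1-E\hat K\ge1-\Delta p$.

*Step 2: a correlation inequality.* Let $f\ge0$ be an automorphism-invariant function of connected sets that is non-decreasing under inclusion, with $Ef(C)<\infty$. We claim that

$$E\sum_{A\in\mathcal A}\big[q f(A)+p f(C)\big]\le EK\cdot Ef(C). \tag{3}$$

Order the neighbours of $o$. For a neighbour $x$, define three quantities:

- $A_x$ is the cluster of $x$ in $G-o$ when $x$ is declared black.
- $C_x$ is the cluster of $x$ in $G$ when both $x$ and $o$ are declared black.
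- $L_x$ is the indicator that $A_x$ contains no earlier neighbour of $o$.

None of these depends on the colour of $x$. Count each member of $\mathcal A$ at the first neighbour of $o$ that it contains. This gives $EK=p\sum_xEL_x$, and shows that the left side of (3) equals

$$p\sum_xE[L_xg_x],\qquad g_x=qf(A_x)+pf(C_x).$$

Now $g_x$ is $f$ of the island of $x$, averaged over the colour of $o$. By transitivity, $Eg_x=Ef(C)$. Turning sites black can only decrease $L_x$ and increase $g_x$. Harris' inequality [9] therefore gives $E[L_xg_x]\le EL_x\,Ef(C)$, which proves (3).

*Step 3: the differential inequality.* Let $p_T=\sup\{p:E|C|<\infty\}$. It is positive by path counting. It equals $1$ on a finite lattice and is at most $p_c$ on an infinite one. Take $0<p<p_T$, so that $\hat K=K$, and put

$$T=E(|\bar C|-1)\ge\Delta .$$

For $w\ne o$, the event $w\in\bar C$ is independent of the colour of $w$. Hence $E(|C|-1)=pT$.

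We differentiate $1-u=EK=\sum_{A:\,o\in\partial A}p^aq^{b-1}$ term by term. This is allowed because, locally uniformly in $p$, the tails of the differentiated series are bounded by a multiple of $E[|C|;|C|>n]$, which increases with $p$. The result is

$$qu'=E\sum_{A\in\mathcal A}\Big(|\bar A|-1-\frac{|A|}{p}\Big)=E\sum_{A\in\mathcal A}(|\bar A|-1)-T .$$

Applying (3) with $f(A)=|\bar A|-1$ gives

$$qu'\le-Tu-p\,E\sum_{A\in\mathcal A}|\bar C\setminus\bar A| .$$

For a neighbour $w$ of $o$, let $J_w$ count the members $A\in\mathcal A$ with $w\notin\bar A$. It does not depend on the colour of $w$, and it equals $K-1$ when $w$ is black. There are at least $K$ black neighbours, so

$$p\,E\sum_{A\in\mathcal A}|\bar C\setminus\bar A|\ \ge\ \sum_wE\big[J_w\mathbf 1_{w\text{ black}}\big]\ \ge\ E[K(K-1)]\ \ge\ 2S .$$

We have proved

$$\boxed{\,(1-p)\,\kappa''+T\kappa'\le-2S<0\qquad(0<p<p_T).\,} \tag{4}$$

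Thus $u'<0$ at every zero of $u$ in $(0,p_T)$, so there is at most one such zero.

*Step 4: beyond $p_T$.* This step is close in spirit to the sharpness proof in [10]. Let $p_T<p<1$. Take $f(A)=\min(|A|,n)$ and $F=Ef(C)$, so that $F\to\infty$ as $n\to\infty$.

For adjacent sites $x,y$, let $D_{x,y}$ be the cluster of $y$, declared black, after $\bar x\setminus\{y\}$ is deleted. The last visit of a path to $\bar o$ shows that $C\subseteq\{o\}\cup\bigcup_{y\sim o}D_{o,y}$. By mass transport,

$$\sum_{x\sim o}Ef(D_{x,o})=\sum_{y\sim o}Ef(D_{o,y})\ge F-1 .$$

The left side of (3) is $E\sum_Af(A)+pE\sum_A[f(C)-f(A)]$. Its first term is at least $F-1$. In the second term, keep only the singletons. The event $\{x\}\in\mathcal A$ has probability $pq^{\Delta-1}$ and is independent of $D_{x,o}\subseteq C$. Hence

$$F\cdot EK\ge F-1+p^2q^{\Delta-1}(F-1-\Delta).$$

Letting $n\to\infty$ gives $EK\ge1+p^2q^{\Delta-1}$.

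Next take $f(A)=\mathbf 1_{|A|=\infty}$ in (3). It gives $E(K-K_f)\le\theta\,EK$. By (2) and $1-\theta\ge q^\Delta$,

$$u\le(1-\theta)(1-EK)\le-p^2q^{2\Delta-1}. \tag{5}$$

By continuity, (5) also holds at $p_T$.

It remains to see that $u$ changes sign. It is positive on $(0,1/\Delta)$, and there are three cases.

- If $p_T<1$, then $u<0$ on $[p_T,1)$ by (5).
- If $p_T=1$ and $G$ is infinite, then $\kappa(1)=0<\kappa(1/2)$.
- If $G$ has $n<\infty$ sites, then $EN_B\ge1-q^n+p^2q^{n-2}>1$ for $1/2<p<1$, whereas $N_B=1$ at $p=1$.

In each case $u$ has exactly one zero $p_*$ in $(0,1)$, and $p_*<p_T$. ∎

Transitivity cannot be dropped. On the complete bipartite graph $K_{n,n}$ with one pendant site attached,

$$EN_B=2npq^n+(1-q^n)^2+pq .$$

At $p=2/n$, $n^{-1/2}$, $1/2$ and $1$ this tends to $1.28\ldots$, $1$, $1.25$ and $1$ respectively. For large $n$ there are therefore at least two peaks.

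We turn to the Euler number. A difference of two single-peaked curves need not have a simple shape, and on the line $\kappa=pq$ makes $\chi$ vanish identically. The following condition covers the square lattice with or without corners, the triangular lattice, the cubic lattices and $\mathbb Z^d$ for every $d\ge2$.

**Theorem 2.** *Suppose that $\Delta\ge8$, or that $\Delta\ge4$ and adjacent sites have at most $\Delta-4$ common neighbours. Then there is $p_\chi\in(0,p_*)$ such that*

$$\chi'>0\ \text{ on }(0,p_\chi)\cup(1-p_\chi,1),\qquad \chi'<0\ \text{ on }(p_\chi,1-p_\chi).$$

**Proof.** We first show that $p_*\le2/5$. For $x\sim o$, let $n_x=|\bar o\setminus\bar x|$. When $\hat K\ge2$, the number $\hat K-1$ is at least half the number of singletons in $\mathcal A$. If $\{x\}\in\mathcal A$ and a site of $\bar o\setminus\bar x$ is black, then $\hat K\ge2$. Hence

$$S\ge\tfrac12\,pq^{\Delta-1}\sum_{x\sim o}(1-q^{n_x}).$$

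By (2), it suffices to check that $\sum_x(1-0.6^{n_x})\ge3$.

Under the second hypothesis every $n_x\ge3$, so the sum is at least $4\times0.784$.

Under the first hypothesis, call $x$ and $y$ twins if $\bar x=\bar y$. All twin classes have the same size $m$, and each set $\bar x$ is a union of classes. So $n_x\ge m$ unless $x$ is a twin of $o$. Since $o$ has two non-adjacent neighbours, $\Delta+1\ge3m$. If $m=1$, the sum is at least $8\times0.4$. If $m\ge2$, at least six neighbours are not twins of $o$, and the sum is at least $6\times0.64$. Thus $p_*\le2/5$ in all cases.

Next we show that $S(p)/p^2$ is non-increasing. Call two black neighbours of $o$ equivalent if they lie in the same member of $\mathcal A$, or both lie in infinite members. Then $(\hat K-1)^+$ counts the pairs $x<y$ for which $x$ is the first black neighbour, $y$ is black, and $y$ is not equivalent to an earlier black neighbour. For each pair, this event has probability $p^2$ times that of a decreasing event.

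By (2), $\chi'(p)=u(p)+u(q)=u(p)+p^\Delta-S(q)$. Therefore

$$\frac{\chi'(p)}{q^2}=h(p)-\frac{S(q)}{q^2},\qquad h(p)=\frac{u(p)+p^\Delta}{q^2}, \tag{6}$$

and $S(q)/q^2$ is non-decreasing in $p$. On $(0,p_*]$ we have $u\ge0$, $T\ge\Delta\ge4$ and $z:=p/q\le2/3$. Inequality (4), with $S=q^\Delta-u$, gives

$$\begin{aligned}
q^3h'&=qu'+2u+\Delta qp^{\Delta-1}+2p^\Delta\\
&\le-(T-4)u-q^\Delta\big(2-\Delta z^{\Delta-1}-2z^\Delta\big)\ \le\ -\tfrac{34}{81}\,q^\Delta .
\end{aligned}\tag{7}$$

The last bound uses that $\Delta z^{\Delta-1}+2z^\Delta$ is largest at $\Delta=4$, $z=2/3$. So $\chi'/q^2$ is strictly decreasing on $(0,p_*]$.

On $[p_*,1/2]$, Theorem 1 gives $u(p)\le0$ and $u(q)<0$, so $\chi'<0$. Since $\chi(0)\le0=\chi(1/2)$, the derivative $\chi'$ must be positive somewhere in $(0,p_*)$. It therefore has exactly one zero in $(0,1/2]$. The symmetry $\chi'(1-p)=\chi'(p)$ completes the proof. ∎

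We now locate the extrema in the model of [1].

**Theorem 3.** *On the square lattice with connections through edges and corners,*

$$0.165<p_\chi<p_*<0.167 .$$

*Moreover, $\chi$ is analytic at $p_\chi$ and $\chi''(p_\chi)<0$.*

**Proof.** The subscript $4$ refers to connections through edges only, and $8$ to edges and corners. The Sykes–Essam identity [3,5] is

$$\kappa_8(p)=\kappa_4(1-p)+\phi(p),\qquad \phi(p)=p-4p^2+4p^3-p^4 . \tag{8}$$

It gives $\chi(p)=\kappa_8(p)-\kappa_4(p)-\phi(1-p)$. Each of $\kappa_4$ and $\kappa_8$ is analytic below its own $p_T$ [5]. The point $p_\chi$ lies below $p_T$ for the $8$-lattice, and hence also for its subgraph, the $4$-lattice. So $\chi$ is analytic at $p_\chi$, and (6) and (7) give $\chi''(p_\chi)<0$.

For $i=4,8$, let $m_i$ be the mean number of finite white $i$-clusters of $\mathbb Z^2-o$ that are $i$-adjacent to $o$. Let $t$ be the probability that the white $4$-cluster of $o$ is finite, given that $o$ is white. By (2) and (8),

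$$\kappa_8'(p)=\phi'(p)+m_4-t,\qquad \chi'(p)\ge\phi'(p)+m_4-t-m_8 . \tag{9}$$

Call a set *blocked* in a region if none of its sites belongs to an infinite white $4$-cluster of that region. Let $\gamma_j$ be the probability that $(1,1),\dots,(j,1)$ are blocked in the quadrant $\{x,y\ge1\}$. Let $\beta_k$ be the probability that $k$ consecutive boundary sites of a half-plane are blocked in it. Both are non-decreasing in $p$. We first bound them at $p=0.167$, and we put $\rho=0.55$.

By planar duality, blocking in the quadrant requires a black $8$-path from $\{(h,1):h\ge j\}$ to the column $x=1$. Take a shortest one. It turns by at most $45^\circ$ after an axis step and by at most $90^\circ$ after a diagonal step.

Classify the steps as W (west), D (north-west or south-west), V (vertical), B (north-east or south-east) and E (east). Give a step with horizontal displacement $\delta$ the factor $p\rho^\delta$. For $\delta=-1,0,1$ this factor is at most $0.30364$, $0.167$, $0.09185$. The following weights $w$ dominate the corresponding sums over the next step.

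| Last step | Allowed next steps | $w$ | Bound on $\sum(\text{factor}\times w)$ |
|---|---|---|---|
| W | W, D, D | 1 | 0.996 |
| D | W, D, D, V, B | 1.14 | 1.127 |
| V | D, V, B | 0.48 | 0.477 |
| B | D, V, B, B, E | 0.55 | 0.539 |
| E | B, B, E | 0.12 | 0.113 |

Column $1$ is entered by a step W or D, for which $w\ge1$. By induction on the maximal length, the sum of $p^{\text{number of steps}}$ over all continuations from column $x$ is at most $\rho^{x-1}w$.

The first step from $(h,1)$ has one of the upward types D, V, B, or it can be W if $h=j$. For $j=1$ we separate the case that $(1,1)$ is black. We obtain

$$\gamma_1\le p+pq\,\frac{0.48\,\rho}{1-\rho}<\frac14,\qquad 
\gamma_j\le p\rho^{j-1}\Big(0.304+\frac{0.48}{1-\rho}\Big)<\frac{\rho^{j-1}}4\quad(j\ge2).$$

To bound $\beta_1$, condition on the length of the white run leaving the given site perpendicular to the boundary. The two quadrants beside the run are independent. To bound $\beta_k$ for $k\ge2$, split the half-plane into two quadrants. For all $p\le0.167$ this gives

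$$\beta_1\le p+p\sum_{j\ge1}q^j\gamma_j^2<0.179,\qquad \beta_k\le\gamma_1\gamma_{k-1}\le\frac{\rho^{k-2}}{16}\quad(k\ge2). \tag{10}$$

Now condition on the straight white run through a site, and use the independence of the two half-planes beside it. For $m_4$ take the run pointing away from $o$. We get

$$m_4\le4p\sum_{k\ge1}q^k\beta_k^2,\qquad 
t\le p^2\sum_{k\ge1}kq^{k-1}\beta_k^2,\qquad 
m_8\le8p\sum_{k\ge1}kq^k\beta_{k+2}^2 . \tag{11}$$

In the last bound, each of the eight neighbours contributes at most $1/p$ times the probability that it lies in a finite white $8$-cluster of $\mathbb Z^2$. The factor $1/p$ is the cost of making $o$ black. Single-site clusters also give $t\ge p^4$ and $m_4\ge4p^3q$.

By (10), the sums in (11) are bounded by geometric series of ratio $q\rho^2$ and their derivatives.

At $p=0.167$ we have $\phi'<-0.0199$, $m_4<0.0203$ and $t>0.0007$. So $\kappa_8'<0$ by (9), and $p_*<0.167$.

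At $p=0.165$ we have $\phi'>-0.01127$, $m_4>0.01500$, $t<0.00116$ and $m_8<0.00234$. So $\chi'>0$ by (9), and $p_\chi>0.165$. ∎

The agreement between square and circular samples seen in [1] follows. For a finite region $\Lambda\subset\mathbb Z^2$, compare $N_B$ with the sum over black sites of $\Lambda$ of the reciprocal size of their island in $\mathbb Z^2$. The two differ only through clusters that meet the rim of $\Lambda$. Hence $|EN_B-|\Lambda|\kappa|$ is at most the number of rim sites, uniformly in $p$, and likewise for white. Since $\chi$ has a unique maximizer, the maximizers of the mean Euler number in growing squares or discs converge to $p_\chi$.

Theorem 3 also fixes the exponents of $|\chi'|^{-1}$, which were fitted in [1] as $-1.03$ and $-0.87$. On both sides of the maximum,

$$|\chi'(p)|^{-1}\sim\frac1{|\chi''(p_\chi)|\,|p-p_\chi|},$$

so both exponents are exactly $-1$. They reflect a simple zero of an analytic function. The lake density $\kappa_8(1-p)\ge qp^8$ is positive and analytic at $p_\chi$, in agreement with the conclusion of [2] that no phase transition occurs there.

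Two further consequences concern other systems.

1. *In high dimensions the Euler maximum does locate the percolation threshold.* On $\mathbb Z^d$ with nearest-neighbour connections we have $p_\chi<p_*<p_c$, and $2d\,p_c\to1$ [11]. Each neighbour of $o$ lies in $\lfloor(d-1)/2\rfloor$ coordinate planes that avoid $o$ and meet only at that neighbour. For $p\le0.165$, its white cluster is finite in each plane, independently, with probability at most $t<1/2$. By (2),
$$\chi'(p)\ge1-2dp-2d\cdot2^{-\lfloor(d-1)/2\rfloor}.$$
Therefore $p_\chi/p_c\to1$ as $d\to\infty$. In particular, the bound $p_*<p_c$ cannot be improved by a constant factor.

2. *Betti curves and continuum models.* Consider the union of the black closed unit cubes in $\mathbb R^d$, $d\ge2$. Its components are the islands for the $(3^d-1)$-neighbour rule. Its bounded voids are the finite white clusters for the $2d$-neighbour rule. By Theorem 1, the densities of its zeroth and $(d-1)$-th Betti numbers each have a single peak. Next, join the sites of $\varepsilon\mathbb Z^d$ at distance at most $1$ and put $p=\lambda\varepsilon^d$. Each probability $P(|C|=n)$ depends on a bounded region and converges as $\varepsilon\to0$. So $\varepsilon^{-d}\kappa$ converges to the component density of Poisson balls of diameter $1$ and intensity $\lambda$. In every dimension, that density therefore never rises again in $\lambda$ once it has fallen.

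In summary, the single peak of the island count holds on every unimodular transitive lattice and, on infinite ones, always precedes percolation. The Island–Mainland shape of the Euler number follows from the same inequality (4). The hypothesis of Theorem 2 leaves out some lattices of small degree, such as the honeycomb and kagome lattices, although Theorem 1 applies to them. We have not addressed whether $\chi$ is singular at $p_c$ itself.

**References**

[1] T. Khatun, T. Dutta and S. Tarafdar, arXiv:1612.04522 (2016); see also Eur. Phys. J. B **90**, 213 (2017).

[2] S. Dutta, S. Sen, T. Khatun, T. Dutta and S. Tarafdar, Frontiers in Physics (2019), arXiv:1904.05748.

[3] M. F. Sykes and J. W. Essam, J. Math. Phys. **5**, 1117 (1964).

[4] R. A. Neher, K. Mecke and H. Wagner, J. Stat. Mech. P01011 (2008).

[5] H. Kesten, J. Stat. Phys. **25**, 717 (1981); *Percolation Theory for Mathematicians* (Birkhäuser, 1982), Chapter 9.

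[6] M. Aizenman, H. Kesten and C. M. Newman, Commun. Math. Phys. **111**, 505 (1987).

[7] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chapter 8.

[8] T. Hutchcroft, Ann. Probab. **48**, 1352 (2020).

[9] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[10] H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016).

[11] H. Kesten, Asymptotics in high dimensions for percolation, in *Disorder in Physical Systems* (Oxford University Press, 1990), p. 219.
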